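\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uinc}{u^{\rm in}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\Shom}{\Sigma_{\rm hom}}

\title{Sharp Homogenization Rates, Resonant Frequencies and Resonance Clusters for Periodic High-Contrast Resonators in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider time-harmonic scattering by an $\eps$-periodic array of inclusions of contrast $\eps^2$ filling a bounded Lipschitz domain. Away from the eigenfrequencies of the inclusions we prove the optimal $L^2$ convergence rate $O(\eps)$, where $O(\eps^{1/2})$ was known. At the eigenfrequencies the scattered wave still converges, but to a different model: a sound-soft obstacle, or a medium whose tensor comes from a constrained cell problem. The rate is again $O(\eps)$, apart from one anisotropic case, in which we show that the exponent can be arbitrarily small. We also count the scattering resonances near each eigenfrequency and prove a conjecture of Du, Fu and Jing.
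\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A medium made of many small resonators can have effective parameters that depend on the frequency and even change sign. A basic example is the equation
\[
(\nabla\cdot A_\eps\nabla+k^2)u_\eps=0\quad\text{in }\R^d,
\]
where $A_\eps=\eps^2$ in an $\eps$-periodic array of inclusions and $A_\eps=1$ elsewhere. With this scaling the Dirichlet eigenfrequencies of the inclusions form a set $\Sigma_D$ that does not depend on $\eps$.

Du, Fu and Jing \cite{DFJ} studied such an array confined to a bounded Lipschitz domain $\Omega$. Their main theorem approximates $u_\eps$ in $L^2$ with error $O(\eps^{1/2})$ when $k\notin\Sigma_D$. They reach $O(\eps)$ for $C^{1,1}$ domains, but expect no improvement for Lipschitz domains. They also regard the restriction on $k$ as apparently indispensable, and they leave a conjecture on the resonances near $\Sigma_D$.

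The natural goal is convergence of the scattered wave at the rate $\eps$ for every Lipschitz domain and every $k>0$. We prove this for all $k\notin\Sigma_D$, with no logarithmic loss. For $k\in\Sigma_D$ we identify the limit and, whenever the limit problem is uniquely solvable, prove the same rate except in one case. A counterexample shows that this exception cannot be removed. We also prove the conjecture.

Two observations drive the proofs. First, eliminating the interior of the inclusions leaves, up to $O(\eps)$, a problem in a perforated domain, with finitely many linear constraints per cell if $k\in\Sigma_D$. Second, in the energy of the two-scale expansion the only term that could produce a logarithm is an exact divergence.

Section \ref{s2} contains the set-up, the results and a discussion of earlier work. Section \ref{s3} treats a static problem, from which Section \ref{s4} deduces the rates for scattering. Section \ref{s5} concerns resonances, Section \ref{s6} gives the counterexample, and Section \ref{s7} lists what remains open.

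\section{Problem set-up and main results}\label{s2}

\subsection{Geometry and the scattering problem}

Let $d\ge2$ and $Y=(0,1)^d$. Let $D\Subset Y$ be a Lipschitz domain with connected boundary, and let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Put
\[
Y_m=\eps(m+Y),\qquad J_\eps=\{m\in\mathbb Z^d:Y_m\subset\Omega\},\qquad D_\eps=\bigcup_{m\in J_\eps}\eps(m+D),
\]
and let $A_\eps=\eps^2$ in $D_\eps$ and $A_\eps=1$ elsewhere. Given $k>0$ and an entire solution $\uinc$ of $(\Delta+k^2)\uinc=0$, the total field is defined by
\begin{equation}\label{main}
(\nabla\cdot A_\eps\nabla+k^2)u_\eps=0\ \text{ in }\R^d,\qquad u_\eps-\uinc\ \text{ outgoing}.
\end{equation}
The far-field pattern of $u_\eps-\uinc$ is denoted by $u_\eps^\infty$.

All forms and pairings are bilinear. Fix a ball $B=B_r\supset\overline\Omega$, and let $\cN_z:H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$ be the outgoing Dirichlet-to-Neumann map. We use its standard properties. It is symmetric and meromorphic in $\operatorname{Re}z>0$, and $\cN_z-\cN_{z'}$ is compact. Its poles are the points $\zeta/r$, with $\zeta$ in a fixed discrete subset of $\{\operatorname{Im}\zeta<0\}$, so a given $z$ is not a pole if $r$ is suitably chosen. For $k>0$ and $g\ne0$ one has $\operatorname{Re}\langle\cN_kg,\bar g\rangle\le0<\operatorname{Im}\langle\cN_kg,\bar g\rangle$. Set
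\[
a_\eps^z(u,\psi)=\int_B(A_\eps\nabla u\cdot\nabla\psi-z^2u\psi)-\langle\cN_zu,\psi\rangle .
\]
Then \eqref{main} is equivalent to
\begin{equation}\label{weak}
a_\eps^k(u_\eps,\psi)=\langle h,\psi\rangle\quad\forall\psi\in H^1(B),\qquad h=\partial_n\uinc-\cN_k\uinc,
\end{equation}
and $\|h\|_{H^{-1/2}(\partial B)}\le C\|\uinc\|_{H^1(B)}$. This problem is uniquely solvable for every $k>0$, and so are the transmission problems with real piecewise constant coefficients below. Indeed, they are Fredholm of index zero. A homogeneous solution vanishes outside $B$ by the sign of $\operatorname{Im}\cN_k$, and then in one phase after another by analyticity.

The \emph{resonances} are the poles of the continued outgoing resolvent \cite{DZ}. Where $\cN_z$ is holomorphic, they are the points at which $a_\eps^z$ is not invertible on $H^1(B)$. We count them with their algebraic multiplicity as characteristic values \cite{GS}. The symmetry $z\mapsto-\bar z$ lets us work in $\operatorname{Re}z>0$, where the parity of $d$ plays no role.

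\subsection{Cell problems and homogenized scattering problems}

Let $\Delta_D$ be the Dirichlet Laplacian of $D$. For $k>0$ put $E_k=\ker(\Delta_D+k^2)$, and let $\Sigma_D=\{k>0:E_k\neq0\}$. We call a space of functions on $D$ \emph{neutral} if all its elements have mean zero. As in \cite{DFJ}, $\Sigma_{D,0}$ is the set of $k\in\Sigma_D$ with $E_k$ neutral, and $\Sigma_{D,1}=\Sigma_D\setminus\Sigma_{D,0}$.

Let $E$ be the zero space or an eigenspace of $\Delta_D$, and let $P$ be the orthogonal projection of $L^2(D)$ onto $E$. Define
\[
Z^E(z)=(-\Delta_D-z^2)^{-1}(I-P),\qquad\Lambda^E=1+z^2Z^E(z)1,\qquad\mu^E(z)=\int_Y\Lambda^E .
\]
Functions in the range of $Z^E$ are extended by zero to $Y$. If $E=E_\lambda$, these objects are holomorphic near $z=\lambda$. Define also
\[
V^E=\{w\in H^1(Y):\ \Delta w=0\text{ in }D,\ P(w|_D)=0\},
\]
and, if $E$ is neutral, the symmetric matrix
\begin{equation}\label{cell}
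A^E\xi\cdot\xi=\min\Big\{\int_{Y\setminus D}|\nabla w|^2:\ w\in V^E,\ w-\xi\cdot y\text{ periodic}\Big\},\qquad\xi\in\R^d .
\end{equation}
For a matrix or number $a$, let $a_\Omega$ be the function equal to $a$ in $\Omega$ and to the identity outside. The homogenized total field $u_0$, with $u_0-\uinc$ outgoing, is defined by
\begin{align}
&\big(\nabla\cdot A^{E_k}_\Omega\nabla+k^2\mu^{E_k}(k)_\Omega\big)u_0=0\ \text{ in }\R^d&&\text{if }k\notin\Sigma_{D,1},\label{hom}\\
&(\Delta+k^2)u_0=0\ \text{ in }\R^d\setminus\overline\Omega,\quad u_0=0\ \text{ on }\overline\Omega&&\text{if }k\in\Sigma_{D,1}.\label{soft}
\end{align}
For $k\notin\Sigma_D$ we have $E_k=0$, and \eqref{hom} is the model of \cite{DFJ}. We write $\Shom$ for the set of its resonances, that is, the poles outside $\Sigma_{D,1}$ of the continued resolvent of $\nabla\cdot A^0_\Omega\nabla+z^2\mu^0(z)_\Omega$. None of them is real. Finally, $\Lambda_\eps$ equals $\Lambda^E(x/\eps)$ in $D_\eps$ and $1$ elsewhere, with $\Lambda^E$ extended periodically.

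\subsection{Main results}

Constants may depend on $d,D,\Omega,r$, on the frequency and on the integer $n\ge0$ below. All estimates are asserted for sufficiently small $\eps$.

\begin{theorem}\label{T1}
Let $k\in(0,\infty)\setminus\Sigma_D$. For every bounded Lipschitz domain $\Omega$,
\[
\|u_\eps-\Lambda_\eps u_0\|_{L^2(B)}+\|u_\eps^\infty-u_0^\infty\|_{C^n(S^{d-1})}\le C\eps\|\uinc\|_{H^1(B)} .
\]
The $L^2$ rate is optimal: for some $c>0$,
\[
\liminf_{\eps\to0}\eps^{-1}\|u_\eps-\Lambda_\eps u_0\|_{L^2(\Omega)}\ge c\|\nabla u_0\|_{L^2(\Omega)}.
\]
\end{theorem}

\begin{remark}
The displayed definition of $\Lambda_\eps$ in \cite{DFJ} uses $\Lambda(x/\eps)$ also in the cells cut by $\partial\Omega$, although these contain no inclusion. That choice can by itself create an error of order $\eps^{1/2}$. Our convention is the one used in \cite[Remark 1]{DFJ}.
\end{remark}

\begin{theorem}\label{T2}
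Let $k\in\Sigma_D$. The estimate
\begin{equation}\label{e2}
\|u_\eps-u_0\|_{L^2(B\setminus D_\eps)}+\|u_\eps^\infty-u_0^\infty\|_{C^n(S^{d-1})}\le C\eps^\sigma\|\uinc\|_{H^1(B)}
\end{equation}
holds in the following cases.
\begin{enumerate}
\item If $k\in\Sigma_{D,1}$ and \eqref{soft} is uniquely solvable, it holds with $\sigma=1$.
\item If $k\in\Sigma_{D,0}$, it holds with some $\sigma>0$. One can take $\sigma=1$ if $I-A^{E_k}$ is positive definite, negative definite or zero, or if $\Omega$ is $C^{1,1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Problem \eqref{soft} is uniquely solvable unless $k^2$ is a Dirichlet eigenvalue of a bounded component of $\R^d\setminus\overline\Omega$. If $D$ has the symmetries of the cube $Y$, every $A^{E_k}$ is scalar. So for such $D$, and any Lipschitz $\Omega$ with connected exterior, the rate is $O(\eps)$ at \emph{every} $k>0$.
\end{remark}

\begin{remark}
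In general $A^{E_k}\neq A^0$. Let $D$ be a ball centered in $Y$ and $k^2$ its second eigenvalue, so that $k\in\Sigma_{D,0}$. The minimizer for $A^0e_1\cdot e_1$ can be taken odd in $y_1-\frac12$. It has the sign of $y_1-\frac12$ by the maximum principle, and it does not vanish identically in $D$ by unique continuation. It is therefore not orthogonal to the eigenfunction with the same sign pattern, and $A^{E_k}_{11}>A^0_{11}$.
\end{remark}

The extra hypotheses in Theorem \ref{T2}(2) cannot be dropped. Let $\cF_\eps(\Omega)$ and $\cF_0(\Omega)$ be the scattering amplitudes: the far-field patterns for plane waves, as functions of the incident and observation directions.

\begin{theorem}\label{T3}
Let $d=2$. For every $\sigma>0$ there are a smooth convex $D$, a frequency $k\in\Sigma_{D,0}$ and a bounded Lipschitz domain $\Omega$ such that
\[
\limsup_{\eps\to0}\eps^{-\sigma}\|\cF_\eps(\Omega)-\cF_0(\Omega)\|_{L^\infty(S^1\times S^1)}=\infty .
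\]
\end{theorem}

We turn to the resonances. For $\lambda\in\Sigma_D$ put
\[
N_\eps=\dim E_\lambda\cdot\#J_\eps=\dim E_\lambda\,|\Omega|\,\eps^{-d}+O(\eps^{1-d}).
\]

\begin{theorem}\label{T4}
Let $\Omega$ be a bounded Lipschitz domain. In each statement, $\rho>0$ is any sufficiently small fixed number.
\begin{enumerate}
\item Let $z_0\in\Shom$, $\operatorname{Re}z_0>0$, be a pole of order $\nu$. The disc $|z-z_0|<\rho$ contains a resonance, and every resonance in it satisfies $|z-z_0|\le C\eps^{1/\nu}$.
\item Let $\lambda\in\Sigma_{D,0}$. The disc $|z-\lambda|<\rho$ contains exactly $N_\eps$ resonances, and all of them satisfy $c\eps^2\le|z-\lambda|\le C\eps^2$.
\item Let $\lambda\in\Sigma_{D,1}$. The disc $|z-\lambda|<\rho$ contains $N_\eps+O(1)$ resonances. Moreover $\Shom$ accumulates at $\lambda$, and the number of distinct resonances in the disc tends to infinity as $\eps\to0$.
\end{enumerate}
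\end{theorem}

The last assertion is the conjecture of \cite[Remark 7]{DFJ}. Parts (1) and (2) improve \cite[Theorem 2.5]{DFJ}, where the exponents are any numbers below $1/(4m+2)$, for an integer $m\ge\nu$, and below $1/2$, respectively.

\subsection{Relation to previous works}

The model for $k\notin\Sigma_D$ goes back to Zhikov \cite{Zh} and to Bouchitt\'e and Felbacq \cite{BF}. The closest quantitative work is \cite{DFJ}. For the coercive double-porosity problem in bounded domains, Bonhomme, Duerinckx and Gloria \cite{BDG} obtain the rate $\eps^{1/2}$ when the homogenized solution is regular. Ammari and Li \cite{AL} derive a resonant effective model in another scaling. They also describe a sound-soft limit for bubbly crystals due to Ammari, Du, Fu, Jing and Melcher.

For uniformly elliptic problems, the rate $\eps$ in $C^{1,1}$ domains follows by duality \cite{Su,Sh}, whereas the Lipschitz-domain estimates of Kenig, Lin and Shen \cite{KLS} and Xu \cite{Xu} lose a logarithm. For interfaces, Senik \cite{Se} obtains the rate $\eps$ under piecewise $H^2$ regularity, and Zhuge \cite{Zu} a small power of $\eps$ in the Lipschitz case.

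Several ideas below are borrowed. Identity \eqref{null} is a local form of the known fact that the third-order homogenized tensor does not contribute in real symmetric scalar problems; see \cite{MV}. Lemma \ref{layer} adapts the variational method of Savar\'e \cite{Sa}, under a definiteness condition like that of Escauriaza and Seo \cite{ES}. Strong corner singularities between two anisotropic materials were exhibited by Elschner, Rehberg and Schmidt \cite{ERS}. The accumulation of $\Shom$ is proved by Keldysh's method \cite{GK}; see \cite{ET} for related abstract results.

\section{Convergence rates for a static problem}\label{s3}

\subsection{Preliminaries}

Write $g^\eps(x)=g(x/\eps)$ for periodic $g$, and $\cO_t=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<t\}$. Repeated indices are summed. We use three standard facts about Lipschitz domains.

First,
\begin{equation}\label{trace}
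\int_{\cO_t}|g|\le Ct\|g\|_{W^{1,1}(\Omega)},\qquad\|g\|^2_{L^2(\partial\Omega)}\le C\|g\|_{L^2(\Omega)}\|g\|_{H^1(\Omega)} .
\end{equation}
Second, some vector field in $C_c^\infty(B)$ has outward normal component at least $c>0$ a.e.\ on $\partial\Omega$ \cite[Lemma 1.5.1.9]{Gr}. Its flow $\Phi_t$ satisfies
\begin{equation}\label{flow}
\Phi_{-t}(\Omega)\subset\Omega\setminus\cO_{ct},\qquad\|g\circ\Phi_{\pm t}-g\|_{L^2(B)}\le Ct\|\nabla g\|_{L^2(B)}
\end{equation}
for small $t>0$. Third, Ne\v cas' theorem \cite[Theorem 4.24]{Mc} says that in a bounded Lipschitz domain $U$,
\begin{equation}\label{necas}
\|\partial_ng\|_{L^2(\partial U)}\le C\|\Delta g\|_{L^2(U)}\qquad\text{for }g\in H^1_0(U).
\end{equation}

In this section $F$ is the zero space or an eigenspace of $\Delta_D$, and $P$ is the projection onto $F$. Since $Y\setminus\overline D$ is a connected Lipschitz domain, extension into $D$ and Dirichlet's principle give
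\begin{equation}\label{ext}
\|\nabla w\|_{L^2(Y)}\le C\|\nabla w\|_{L^2(Y\setminus D)}\qquad\text{for }w\in V^0 .
\end{equation}

\begin{lemma}\label{proj}
There are a real linear map $L:F\to V^0\cap H^1_0(Y)$ with $PL=I$, and a bounded real projection $\Pi:H^1(Y)\to V^F$ with $w-\Pi w\in H^1_0(Y)$ for all $w$.
\end{lemma}
\begin{proof}
Let $Hw$ be $w$ with its values in $D$ replaced by the harmonic extension of its trace. For $\varphi\in F=E_\lambda$,
\begin{equation}\label{constraint}
\lambda^2\int_D(Hw)\varphi=\int_D(\lambda^2w\varphi-\nabla w\cdot\nabla\varphi).
\end{equation}
If this vanishes for all $w\in H_0^1(Y)$, the zero extension of $\varphi$ solves the Helmholtz equation in $Y$, so $\varphi=0$. Thus $PH$ maps $H^1_0(Y)$ onto $F$, which gives $L$. Take $\Pi=(I-LP)H$.
\end{proof}

Suppose $F$ is neutral. Then $\Pi1=1$, so $\|\nabla\Pi w\|_{L^2(Y)}+\|w-\Pi w\|_{L^2(Y)}\le C\|\nabla w\|_{L^2(Y)}$. By \eqref{ext}, $A^F$ is positive definite. The test function $\xi\cdot y$ in \eqref{cell} shows that
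\begin{equation}\label{A0}
A^0\le(1-|D|)I .
\end{equation}
Let $y_j+\chi_j$ be a minimizer in \eqref{cell} for $\xi=e_j$, and put
\[
Q(w,\psi)=\int_{Y\setminus D}\nabla\Pi w\cdot\nabla\Pi\psi .
\]
By the Riesz theorem there is $\Gamma_j\in L^2(Y)^d$ with
\begin{equation}\label{flux}
Q(y_j+\chi_j,\psi)=\int_Y\Gamma_j\cdot\nabla\psi\qquad\forall\psi\in H^1(Y).
\end{equation}
Since $\Pi$ preserves periodicity, the left side vanishes for periodic $\psi$. So the periodic extension of $\Gamma_j$ is divergence free. Its mean is $A^Fe_j$, as one sees by taking $\psi=y_i+\chi_i$. Hence there are periodic $\Psi_{aij}=-\Psi_{iaj}\in H^1_{\rm loc}$ with $(\Gamma_j-A^Fe_j)_i=\partial_a\Psi_{aij}$ \cite[Proposition 3.1.1]{Sh}.

We now define the static problems. Let
\begin{gather*}
\cV^F_\eps=\{v\in H^1(B):v(\eps(m+\cdot))\in V^F\ \forall m\in J_\eps\},\\
q_\eps(v,\psi)=\int_{B\setminus D_\eps}\nabla v\cdot\nabla\psi+\int_Bv\psi .
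\end{gather*}
By \eqref{ext}, $q_\eps$ is coercive on $\cV_\eps^F$ in the $H^1(B)$ norm, uniformly in $\eps$. The limit space and form are
\begin{align*}
&\cV_0^F=H^1(B),&&q_0(v,\psi)=\int_B(A^F_\Omega\nabla v\cdot\nabla\psi+v\psi)&&\text{if $F$ is neutral},\\
&\cV_0^F=\{v\in H^1(B):v|_\Omega=0\},&&q_0(v,\psi)=\int_B(\nabla v\cdot\nabla\psi+v\psi)&&\text{otherwise}.
\end{align*}
For $\eps\ge0$, let $G_\eps:H^1(B)'\to\cV_\eps^F$ be the solution operator of $q_\eps$. These operators are uniformly bounded. Put
\[
X=L^2(B)\times H^{1/2}(\partial B),\qquad\iota v=(v,v|_{\partial B}),\qquad T_\eps=\iota G_\eps\iota':X'\to X,
\]
where $\iota':X'\to H^1(B)'$ is the transpose of $\iota$.

\subsection{Boundary layer estimate}

\begin{lemma}\label{layer}
Let $F$ be neutral and $A=A^F$. There is $s\in(0,\frac12]$ such that
\begin{equation}\label{Ls}
\|\nabla G_0\iota'\bff\|_{L^2(\cO_t)}\le Ct^s\|\bff\|_{X'}\qquad\forall t>0,\ \bff\in X'.
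\end{equation}
One can take $s=\frac12$ if $I-A$ is definite or zero, or if $\Omega$ is $C^{1,1}$. In particular $s=\frac12$ for $F=0$.
\end{lemma}
\begin{proof}
Let $\bff$ be real with norm one, and $u=G_0\iota'\bff$. By Meyers' theorem \cite{Me}, $\|\nabla u\|_{L^p(\Omega)}\le C$ for some $p>2$, so H\"older's inequality gives $s=\frac12-\frac1p$. If $A=I$ or $\Omega$ is $C^{1,1}$, then $\|u\|_{H^2(\Omega)}\le C$ \cite[Theorem 4.20]{Mc}, and \eqref{trace} gives $s=\frac12$.

Now let $I-A$ be definite. Put $\cJ_0(w)=q_0(w,w)-2\langle\bff,\iota w\rangle$ and $w=u\circ\Phi_\tau$, with $\tau=\pm t$. Since $u$ minimizes $\cJ_0$, a change of variables and \eqref{flow} give
\[
q_0(w-u,w-u)=\cJ_0(w)-\cJ_0(u)=\int_B(A_{\Phi_\tau(\Omega)}-A_\Omega)\nabla u\cdot\nabla u+O(t).
\]
Let $U_t=\Omega\setminus\Phi_{-t}(\Omega)$, which contains $\cO_{ct}$. If $A>I$, take $\tau=-t$. The integral is then at most $-c\|\nabla u\|^2_{L^2(U_t)}$, and \eqref{Ls} follows.

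If $A<I$, take $\tau=t$. Since $\Phi_t(\Omega)\setminus\Omega=\Phi_t(U_t)$, we get
\[
\|\nabla(w-u)\|^2_{L^2(B)}+\|\nabla u\|^2_{L^2(\Phi_t(U_t))}\le Ct.
\]
The second term controls $\|\nabla w\|^2_{L^2(U_t)}$, so again $\|\nabla u\|^2_{L^2(U_t)}\le Ct$. The last assertion follows from \eqref{A0}.
\end{proof}

If $F$ is not neutral, we set $s=\frac12$.

\subsection{The convergence rate}

Choose $\eta\in C_c^\infty(\Omega;[0,1])$ with $\eta=0$ in $\cO_{3d\eps}$, $\eta=1$ in $\Omega\setminus\cO_{4d\eps}$ and $|\nabla\eta|\le C/\eps$. Let $\tu$ denote the convolution of $u$ with a standard mollifier supported in $B_\eps$.

\begin{theorem}\label{static}
We have $\|T_\eps-T_0\|_{X'\to X}\le C\eps^{2s}$. If $F$ is neutral and $u=G_0\iota'\bff$, then also
\begin{equation}\label{corr}
\|G_\eps\iota'\bff-u-\eps\eta\chi_j^\eps\partial_j\tu\|_{H^1(B)}\le C\eps^s\|\bff\|_{X'} .
\end{equation}
\end{theorem}

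\begin{proof}
The proof has five steps.

\emph{Step 1. Reduction to energies.} The operator $T_\eps-T_0$ is real and symmetric. By polarization it suffices to bound $\langle\bff,(T_\eps-T_0)\bff\rangle$ for real $\bff=(f,g)$ of norm one. Put $u=G_0\iota'\bff$, $v=G_\eps\iota'\bff$ and $\cJ_\eps(\psi)=q_\eps(\psi,\psi)-2\langle\bff,\iota\psi\rangle$. For real $w\in\cV_0^F$ and $U\in\cV_\eps^F$,
\[
\langle\bff,(T_\eps-T_0)\bff\rangle=\cJ_0(w)-\cJ_\eps(U)+q_\eps(U-v,U-v)-q_0(w-u,w-u).
\]
It is therefore enough to find $w$ and $U$ with
\begin{align}
&\|w-u\|_{H^1(B)}\le C\eps^s,\label{a}\\
&|q_\eps(U,\psi)-\langle\bff,\iota\psi\rangle|\le C\eps^s\|\psi\|_{H^1(B)}\qquad\forall\psi\in\cV_\eps^F,\label{b}\\
&|\cJ_\eps(U)-\cJ_0(w)|\le C\eps^{2s}.\label{c}
\end{align}
Indeed, \eqref{b} and coercivity give $\|U-v\|_{H^1(B)}\le C\eps^s$.

\emph{Step 2. The non-neutral case.} Here $\cV_0^F\subset\cV_\eps^F$, and we take $w=U=u$. Only \eqref{b} needs proof. The space $V^F$ contains no nonzero constant, so $\|\psi\|_{L^2(Y_m)}\le C\eps\|\nabla\psi\|_{L^2(Y_m)}$ for $\psi\in\cV_\eps^F$ and $m\in J_\eps$. These cells cover $\Phi_{-t}(\Omega)$, up to a null set, when $t=C\eps$. Hence \eqref{flow} and \eqref{trace} give
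\[
\|\psi\|_{L^2(\Omega)}\le C\eps\|\psi\|_{H^1(B)},\qquad\|\psi\|_{L^2(\partial\Omega)}\le C\eps^{1/2}\|\psi\|_{H^1(B)} .
\]
By \eqref{necas}, applied after cutting $u$ off near $\partial B$, the exterior normal derivative of $u$ is bounded in $L^2(\partial\Omega)$. Now \eqref{b} follows from
\[
q_\eps(u,\psi)-\langle\bff,\iota\psi\rangle=-\int_\Omega f\psi-\int_{\partial\Omega}\psi\,\partial_nu .
\]

\emph{Step 3. The approximation in the neutral case.} Write $A=A^F$. Call a cell \emph{active} if it meets $\operatorname{supp}\eta$, and \emph{inner} if $\eta=1$ on it. The part $\mathcal L$ of $\Omega$ not covered by inner cells lies in $\cO_{5d\eps}$, up to a null set. For an active cell, let $Y_m^*$ be its $\eps$-neighborhood and put $n_j=n_j(m)=\eps^{d/2}\sup_{Y_m}|\nabla^j\tu|$. Then
\begin{equation}\label{nj}
n_j\le C\eps^{i-j}\|\nabla^iu\|_{L^2(Y_m^*)},\qquad1\le i\le j,
\end{equation}
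whenever the right side is finite. We claim that
\begin{equation}\label{sums}
\sum_{\text{active, not inner}}n_1^2+\eps^2\sum_{\text{active}}(n_2^2+n_1n_3)+\eps^2\|\nabla^2u\|^2_{L^2(\Omega\setminus\cO_{d\eps})}\le C\eps^{2s}.
\end{equation}

The first sum is bounded by \eqref{Ls}. For the rest, note that $-\nabla\cdot A\nabla u=f-u$ in $\Omega$. So $u=u'+u''$, where $\|u'\|_{H^2(\Omega)}\le C$ and $\nabla\cdot A\nabla u''=0$ in $\Omega$. By \eqref{trace}, $u''$ also satisfies \eqref{Ls}. Interior estimates then give
\[
\|\nabla^ju''\|_{L^2(\cO_{2t}\setminus\cO_t)}\le Ct^{s+1-j},\qquad j=2,3.
\]
Apply \eqref{nj} to $u'$ with $i=2$ and to $u''$ with $i=j$. Group the cells by their dyadic distance $t\gtrsim\eps$ from $\partial\Omega$, and use \eqref{Ls} for $n_1$. Then $u'$ contributes $O(\eps)$ to \eqref{sums}, and $u''$ contributes at most $C\eps^2\sum_tt^{2s-2}\le C\eps^{2s}$. This proves \eqref{sums}.

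Let $\Pi_\eps:H^1(B)\to\cV_\eps^F$ apply the rescaled $\Pi$ in each cell $Y_m$, $m\in J_\eps$. Define
\[
w=u+\eta(\tu-u),\qquad W=w+\eps\eta\chi_j^\eps\partial_j\tu,\qquad U=\Pi_\eps W .
\]
All three equal $u$ outside $\Omega$. On active cells $\|\tu-u\|_{L^2(Y_m)}\le C\eps\|\nabla u\|_{L^2(Y_m^*)}$, and the same holds for $\nabla u$ in place of $u$. With \eqref{Ls} and \eqref{sums}, this gives \eqref{a} and
\begin{equation}\label{lay}
\|U-w\|_{L^2(B)}\le C\eps,\qquad\big\||\nabla w|+|\nabla W|+|\nabla U|\big\|_{L^2(\mathcal L)}\le C\eps^s .
\end{equation}

On an inner cell with center $x_m$, put $\xi=\nabla\tu(x_m)$ and $W_m=\xi_j(x_j+\eps\chi_j^\eps)$. Then
\begin{equation}\label{WW}
\begin{gathered}
\nabla(W-W_m)=(\partial_a\tu-\xi_a)(e_a+\nabla\chi_a)^\eps+\eps\chi_a^\eps\nabla\partial_a\tu,\\
\|\nabla(W-W_m)\|_{L^2(Y_m)}\le C\eps n_2 .
\end{gathered}
\end{equation}
Since $\Pi_\eps W_m=W_m$ in $Y_m$, we obtain $\|U-W\|_{H^1(B)}\le C\eps^s$. Thus \eqref{corr} will follow from \eqref{a} and \eqref{b}.

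Finally, put $Q_m(\psi_1,\psi_2)=\int_{Y_m\setminus D_\eps}\nabla\Pi_\eps\psi_1\cdot\nabla\Pi_\eps\psi_2$. By \eqref{flux},
\begin{equation}\label{Qm}
Q_m(W_m,\psi)=\xi_j\int_{Y_m}\Gamma_j^\eps\cdot\nabla\psi,\qquad Q_m(W_m,W_m)=\eps^dA\xi\cdot\xi .
\end{equation}

\emph{Step 4. Proof of \eqref{b}.} Let $\psi\in\cV_\eps^F$ have $H^1$ norm one. We have $\langle\bff,\iota\psi\rangle=q_0(u,\psi)$ and $\Pi_\eps\psi=\psi$. By \eqref{a} and \eqref{sums}--\eqref{Qm},
\begin{align*}
q_\eps(U,\psi)-q_0(u,\psi)&=\sum_{\rm inner}\Big(Q_m(W,\psi)-\int_{Y_m}A\nabla\tu\cdot\nabla\psi\Big)+O(\eps^s)\\
&=\int_\Omega\eta\,\partial_j\tu\,(\Gamma_j^\eps-Ae_j)\cdot\nabla\psi+O(\eps^s).
\end{align*}
By the skew symmetry of $\Psi$, the last integral equals $-\eps\int_\Omega\Psi^\eps_{aij}\,\partial_a(\eta\partial_j\tu)\,\partial_i\psi$. This is $O(\eps^s)$ by \eqref{sums}.

\emph{Step 5. Proof of \eqref{c}.} By \eqref{lay},
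\begin{equation}\label{en}
\cJ_\eps(U)-\cJ_0(w)=\sum_{\rm inner}\Big(Q_m(W,W)-\int_{Y_m}A\nabla\tu\cdot\nabla\tu\Big)+O(\eps^{2s}).
\end{equation}
Fix an inner cell, and put $H=\nabla^2\tu(x_m)$ and $\mathcal E_m=\eps^2(n_2^2+n_1n_3)$. Taylor's formula in \eqref{WW} gives
\[
\nabla(W-W_m)=\eps H_{ab}\Upsilon_{ab}(x/\eps-m)+r_m,\qquad\|r_m\|_{L^2(Y_m)}\le C\eps^2n_3,
\]
where $\Upsilon_{ab}(y)=(y_b-\tfrac12)(e_a+\nabla\chi_a)+\chi_ae_b$. Expand $Q_m(W,W)$ around $W_m$ and use \eqref{Qm}. With the constants $c_{iab}=2\int_Y\Gamma_i\cdot\Upsilon_{ab}$, we get
\[
Q_m(W,W)=\eps^dA\xi\cdot\xi+\eps^{d+1}c_{iab}\xi_iH_{ab}+O(\mathcal E_m).
\]
Since $x_m$ is the center of $Y_m$, Taylor's formula also gives
\[
\int_{Y_m}A\nabla\tu\cdot\nabla\tu=\eps^dA\xi\cdot\xi+O(\mathcal E_m),\qquad\eps\int_{Y_m}\partial_i\tu\,\partial_{ab}\tu=\eps^{d+1}\xi_iH_{ab}+O(\mathcal E_m).
\]
On the remaining active cells $\eps n_1n_2\le C\|\nabla u\|^2_{L^2(Y_m^*)}$. So by \eqref{Ls} and \eqref{sums}, the right side of \eqref{en} is
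\[
\eps\,c_{iab}\int_\Omega\eta\,\partial_i\tu\,\partial_{ab}\tu+O(\eps^{2s}).
\]
For $s=\frac12$, a bound on absolute values would lose a logarithm here. We use instead the identity
\begin{equation}\label{null}
2\,\partial_i\tu\,\partial_{ab}\tu=\partial_a(\partial_b\tu\,\partial_i\tu)+\partial_b(\partial_a\tu\,\partial_i\tu)-\partial_i(\partial_a\tu\,\partial_b\tu).
\end{equation}
After an integration by parts, the term is bounded by $C\eps\int|\nabla\eta||\nabla\tu|^2\le C\eps^{2s}$. This proves \eqref{c}.
\end{proof}

\section{Convergence rates for the scattering problem}\label{s4}

\subsection{Elimination of the inclusions}

Let $E=0$ or $E=E_\lambda$. Let $z$ range over a compact set $\mathcal K\subset\{\operatorname{Re}z>0\}$ containing no pole of $\cN_z$ or $Z^E(z)$. Denote by $P_\eps$ and $Z_\eps$ the operators on $L^2(B)$ that apply the rescaled $P$ and $Z^E(z)$ in each inclusion and vanish outside $D_\eps$. Define
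\[
b_\eps^z(v,\psi)=a_\eps^z(v,\psi)-z^4\int_B(Z_\eps v)\psi .
\]

We have $H^1(B)=\cV_\eps^0\oplus H_0^1(D_\eps)$, and the summands are orthogonal for $\int A_\eps\nabla\cdot\,\nabla\cdot$. Let $v$ be the $\cV_\eps^0$ component of $u$, and put $\phi=P_\eps(u-v)$. Consider the equation $a_\eps^z(u,\cdot)=\langle h,\cdot\rangle$. Testing it with $H_0^1(D_\eps)$ gives $(-\eps^2\Delta-z^2)(u-v)=z^2v$ in $D_\eps$. The equation is therefore equivalent to $u=v+z^2Z_\eps v+\phi$ together with
\begin{equation}\label{system}
b_\eps^z(v,\psi)-z^2\int_B\phi\psi=\langle h,\psi\rangle\quad\forall\psi\in\cV_\eps^0,\qquad(\lambda^2-z^2)\phi=z^2P_\eps v .
\end{equation}
If $E=0$, then $\phi=0$ and the second equation is absent.

Define $M(z):X\to X'$ by $M(z)(v,g)=\big((1+z^2\mu^E(z)_\Omega)v,\ \cN_zg\big)$.

\begin{lemma}\label{red}
For $z\in\mathcal K$ and $v,\psi\in H^1(B)$,
\begin{equation}\label{Lam}
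\|v+z^2Z_\eps v-\Lambda_\eps v\|_{L^2(B)}\le C\eps\|\nabla v\|_{L^2(B)} .
\end{equation}
Moreover,
\[
b_\eps^z(v,\psi)=q_\eps(v,\psi)-\langle M(z)\iota v,\iota\psi\rangle-\langle\varrho_\eps v,\psi\rangle,\qquad\|\varrho_\eps\|_{H^1(B)\to H^1(B)'}\le C\eps .
\]
\end{lemma}
\begin{proof}
The function $\Lambda^E$ is bounded. So $w\mapsto w+z^2Z^Ew-\Lambda^Ew$ is bounded on $L^2(Y)$. It annihilates constants, and Poincar\'e's inequality gives \eqref{Lam}.

The function $\Lambda_\eps-\mu^E_\Omega$ is bounded and has mean zero on each $Y_m$, $m\in J_\eps$. Outside these cells it is supported in $\overline{\cO_{d\eps}}$. The $W^{1,1}$ Poincar\'e inequality and \eqref{trace} give
\[
\Big|\int_B(\Lambda_\eps-\mu^E_\Omega)v\psi\Big|\le C\eps\|v\psi\|_{W^{1,1}(\Omega)}\le C\eps\|v\|_{H^1(B)}\|\psi\|_{H^1(B)} .
\]
The only other contribution to $\varrho_\eps$ is $\eps^2\int_{D_\eps}\nabla v\cdot\nabla\psi$.
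\end{proof}

\subsection{Resolvent estimates}

Let $F=0$ or $F=E$, and put $b_0^z(v,\psi)=q_0(v,\psi)-\langle M(z)\iota v,\iota\psi\rangle$ on $\cV_0^F$. For $\eps\ge0$, let $\cB_\eps=\cB_\eps^{E,F}(z):H^1(B)'\to\cV_\eps^F$ be the solution operator of $b_\eps^z$ on $\cV_\eps^F$, when it exists.

\begin{proposition}\label{pert}
Let $z\in\mathcal K$ and $\Theta\ge1$. Suppose that $\cB_0$ exists with $\|\cB_0\|\le\Theta$, and that $\Theta\eps^{2s}\le c$. Then $\cB_\eps$ exists, and
\[
\|\cB_\eps\|\le C\Theta,\qquad\|\iota(\cB_\eps-\cB_0)\iota'\|_{X'\to X}\le C\Theta^2\eps^{2s}.
\]
The constants $c,C$ do not depend on $z$ or $\Theta$.
\end{proposition}
\begin{proof}
The resolvent identities for $\cB_0$ and $G_0$ give
\[
(I-T_0M)^{-1}=I+\iota\cB_0\iota'M,\qquad\iota\cB_0\iota'=(I-T_0M)^{-1}T_0.
\]
By Theorem \ref{static}, $I-T_\eps M$ has an inverse of norm at most $C\Theta$, which differs from $(I-T_0M)^{-1}$ by $O(\Theta^2\eps^{2s})$. The form $q_\eps-\langle M\iota\cdot,\iota\cdot\rangle$ on $\cV_\eps^F$ then has the solution operator
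\[
\cB_\eps'=G_\eps+G_\eps\iota'M(I-T_\eps M)^{-1}\iota G_\eps .
\]
It satisfies $\|\cB_\eps'\|\le C\Theta$ and $\iota\cB_\eps'\iota'=(I-T_\eps M)^{-1}T_\eps$. Finally, by Lemma \ref{red},
\[
\cB_\eps=(I-\cB_\eps'\varrho_\eps)^{-1}\cB_\eps'=\cB_\eps'+O(\Theta^2\eps).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

Take $z=k$ and $E=F=E_k$, and normalize $\|\uinc\|_{H^1(B)}=1$. Let $v_\eps$ be the $\cV_\eps^0$ component of $u_\eps$. If $k\in\Sigma_D$, the second equation in \eqref{system} says that $P_\eps v_\eps=0$. So in all cases $v_\eps\in\cV_\eps^F$. Test functions in $\cV_\eps^F$ annihilate $\phi$, and therefore
\[
b_\eps^k(v_\eps,\psi)=\langle h,\psi\rangle\qquad\forall\psi\in\cV_\eps^F .
\]
The corresponding problem for $b_0^k$ is the weak form of \eqref{hom} or \eqref{soft}. It is Fredholm of index zero and uniquely solvable. Proposition \ref{pert} gives
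\begin{equation}\label{final}
\|v_\eps\|_{H^1(B)}\le C,\qquad\|v_\eps-u_0\|_{L^2(B)}+\|v_\eps-u_0\|_{H^{1/2}(\partial B)}\le C\eps^{2s}.
\end{equation}
Now $u_\eps=v_\eps$ outside $D_\eps$. Also, the far-field pattern of an outgoing solution is a bounded linear function, with values in $C^n(S^{d-1})$, of its trace on $\partial B$. This proves \eqref{e2} with $\sigma=2s$, and Theorem \ref{T2} follows from Lemma \ref{layer}.

If $k\notin\Sigma_D$, then $s=\frac12$ and $u_\eps=v_\eps+k^2Z_\eps v_\eps$. So \eqref{Lam} and \eqref{final} give the upper bound in Theorem \ref{T1}.

It remains to prove the lower bound. Put $\bff=(0,h)+M\iota u_0$. Then $u_0=G_0\iota'\bff$ and
\[
v_\eps=G_\eps\big(\iota'\bff+\iota'M\iota(v_\eps-u_0)+\varrho_\eps v_\eps\big).
\]
By \eqref{corr} and \eqref{final}, the function $r_\eps=v_\eps-u_0-\eps\eta\chi_j^\eps\partial_j\tu_0$ has $H^1$ norm $O(\eps^{1/2})$.

If $\xi_j\chi_j$ were constant in $Y\setminus\overline D$, the Neumann condition in the cell problem would give $\xi\cdot n=0$ on $\partial D$, hence $\xi=0$. So the distance from $\xi_j\chi_j$ to the constants in $L^2(Y\setminus D)$ is at least $c|\xi|$. Apply this on an inner cell with $\xi=\nabla\tu_0(x_m)$, and use Poincar\'e's inequality for $r_\eps$:
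\[
\|u_\eps-u_0\|_{L^2(Y_m\setminus D_\eps)}\ge c\eps\|\nabla\tu_0\|_{L^2(Y_m)}-C\eps^2n_2-C\eps\|\nabla r_\eps\|_{L^2(Y_m)} .
\]
Take $\ell^2$ norms over the inner cells and use \eqref{a}, \eqref{sums} and \eqref{lay}. This yields
\[
\|u_\eps-u_0\|_{L^2(\Omega\setminus D_\eps)}\ge c\eps\|\nabla u_0\|_{L^2(\Omega)}-C\eps^{3/2}.
\]
Since $\Lambda_\eps=1$ outside $D_\eps$, the proof is complete. \qed

\section{Scattering resonances}\label{s5}

This section proves Theorem \ref{T4}.

\subsection{Resonances near $\Shom$}

Take $E=F=0$, so that $s=\frac12$. Choose $r$ so that $\cN_z$ is holomorphic near $z_0$. By \eqref{system}, the resonances near $z_0$ are the points where $\cB_\eps(z)$ does not exist. For small $\rho$ we have $\|\cB_0(z)\|\le C|z-z_0|^{-\nu}$ in $0<|z-z_0|\le\rho$. By Proposition \ref{pert} there is no resonance with $C\eps^{1/\nu}\le|z-z_0|\le\rho$, and
\[
\oint_{|z-z_0|=\rho}(z-z_0)^{\nu-1}\iota\cB_\eps(z)\iota'\,dz\longrightarrow\oint_{|z-z_0|=\rho}(z-z_0)^{\nu-1}\iota\cB_0(z)\iota'\,dz .
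\]
The limit is nonzero, because $\iota$ is injective and $\iota'$ has dense range. So $\cB_\eps$ has a pole in the disc. This proves part (1).

\subsection{Counting resonances near $\Sigma_D$}

Let $\lambda\in\Sigma_D$ and $E=E_\lambda$, and write $\cB_\eps=\cB_\eps^{E,0}$. Since $\mu^E(\lambda)$ is real, $\cB_0(\lambda)$ exists. By Proposition \ref{pert}, $\cB_\eps(z)$ is holomorphic and uniformly bounded in a fixed disc around $\lambda$.

The passage to \eqref{system} eliminates a holomorphically invertible block, and so does the further elimination of $v$. Such eliminations preserve multiplicities. The resonances in the disc are therefore the zeros of
\begin{equation}\label{det}
\det\big((\lambda^2-z^2)I-z^4P_\eps\cB_\eps(z)P_\eps\big),
\end{equation}
where the operator acts on the $N_\eps$-dimensional range of $P_\eps$.

\emph{Step 1. The case $\lambda\in\Sigma_{D,0}$.} Since $P1=0$, we have $\|P_\eps v\|_{L^2}\le C\eps\|\nabla v\|_{L^2}$. By duality, $\|P_\eps\cB_\eps P_\eps\|\le C\eps^2$. Multiply the second term in \eqref{det} by $t\in[0,1]$. For no $t$ is there a zero in $C\eps^2\le|z-\lambda|\le\rho$. So there are exactly $N_\eps$ zeros in the disc, all within $C\eps^2$ of $\lambda$.

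For the lower bound, let $(v,\phi)\ne0$ solve \eqref{system} with $h=0$. Then $\phi\neq0$, because $\cB_\eps(z)$ exists. Let $L_\eps$ be the cellwise rescaling of the map $L$ of Lemma \ref{proj}, so that $\|L_\eps\phi\|_{H^1}\le C\eps^{-1}\|\phi\|_{L^2}$. Testing \eqref{system} with $L_\eps\bar\phi$ gives
\[
\|\phi\|_{L^2}\le C\eps^{-1}\|v\|_{H^1}.
\]
Next, $v-L_\eps P_\eps v$ belongs to $\cV_\eps^E$, and $b_\eps^z(v,\cdot)$ vanishes on $\cV_\eps^E$. By Proposition \ref{pert}, $\cB_\eps^{E,E}(z)$ is uniformly bounded near $\lambda$. Hence
\[
\|v\|_{H^1}\le C\|L_\eps P_\eps v\|_{H^1}\le C\eps^{-1}|z-\lambda|\,\|\phi\|_{L^2}.
\]
The two inequalities give $|z-\lambda|\ge c\eps^2$. This proves part (2).

\emph{Step 2. The case $\lambda\in\Sigma_{D,1}$.} The set $\Shom$ is discrete in a punctured disc around $\lambda$. By monotonicity in $\rho$, we may assume that the circle $\gamma=\{|z-\lambda|=\rho\}$ avoids it. Put
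\[
\theta(z)=\frac{z^4}{\lambda^2-z^2},\qquad K_\eps=\theta P_\eps\cB_\eps P_\eps .
\]
The number of resonances inside $\gamma$ is $N_\eps$ plus the winding number of $\det(I-K_\eps)$ along $\gamma$. The reduced forms for $E=0$ and $E=E_\lambda$ differ by $\theta\int(P_\eps v)\psi$. Therefore
\[
(I-K_\eps)^{-1}=I+\theta P_\eps\cB_\eps^{0,0}P_\eps,
\]
which is uniformly bounded on $\gamma$ by Proposition \ref{pert}.

Approximate the compact embedding $H^1(B)\to L^2(B)$ by an operator $S$ of finite rank $j$. Write $K_\eps=K_1+K_2$ with $K_1=\theta P_\eps S\cB_\eps P_\eps$. We can choose $S$, independently of $\eps$, so that $\|K_2\|\le\frac12$ near $\gamma$. Then
\[
I-K_\eps=(I-K_3)(I-K_2),\qquad K_3=K_1(I-K_2)^{-1},
\]
and $\det(I-K_2)$ has winding number zero. The range of $K_3(z)$ lies in a space of dimension at most $j$ that does not depend on $z$. Both $(I-K_3)^{-1}$ and, by Cauchy's estimate, $\partial_zK_3$ are uniformly bounded on $\gamma$. The winding number is thus
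\[
-\frac1{2\pi i}\oint_\gamma\operatorname{tr}\big((I-K_3)^{-1}\partial_zK_3\big)\,dz=O(1).
\]
This proves the count in part (3).

\subsection{Accumulation of $\Shom$}

Let $\lambda\in\Sigma_{D,1}$, and keep the notation above. By part (1), each point of $\Shom$ attracts a resonance. So it remains only to show that $\Shom$ accumulates at $\lambda$.

Put $\zeta=\|P1\|_{L^2(D)}^2\,\theta(z)$, so that $z^2\mu^0(z)=z^2\mu^E(z)+\zeta$. Then $1/\zeta$ is a holomorphic coordinate near $z=\lambda$. Let $K(z)$ be the compression of $\cB_0(z)$ to $L^2(\Omega)$. A point $z\ne\lambda$ near $\lambda$ belongs to $\Shom$ exactly when $I-\zeta K(z)$ is not invertible.

The operator $K(\lambda)$ is injective, since $\cB_0(\lambda)g=0$ in $\Omega$ forces $g=0$ by the equation. The singular values of the embedding $H^1(B)\to L^2(B)$ are $O(j^{-1/d})$. Hence $K$ is holomorphic near $\lambda$ with values in the Schatten class $\mathfrak S_d$.

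Suppose, for a contradiction, that $R(\zeta)=(I-\zeta K(z))^{-1}$ exists for all large $|\zeta|$.

\emph{Step 1. $R$ has finite order.} Let $\mathfrak d(\zeta)=\det_d(I-\zeta K(z))$ be the regularized determinant. Carleman's inequalities \cite[Section XI.9]{DS} give, for large $|\zeta|$,
\[
|\mathfrak d(\zeta)|+\|\mathfrak d(\zeta)R(\zeta)\|\le e^{C|\zeta|^d}.
\]
Since $\mathfrak d$ has no zeros near infinity, $\mathfrak d=\zeta^je^{g}$ with $j\in\mathbb Z$ and $g$ holomorphic for large $|\zeta|$. The bound on $\operatorname{Re}g$ and the Borel--Carath\'eodory inequality give $|g|\le C|\zeta|^d$. Thus $\|R(\zeta)\|\le e^{C|\zeta|^d}$.

\emph{Step 2. $R$ is bounded at infinity along each non-real ray.} We first show that
\begin{equation}\label{dual}
\|v\|_{H^{1/2}(\partial B)}\le C\|v\|_{L^2(\partial\Omega)}\qquad\text{for }v=\cB_0(\lambda)g,\ g\in L^2(\Omega).
\end{equation}
Let $\Omega_e$ be the unbounded component of $\R^d\setminus\overline\Omega$. Given $h\in H^{-1/2}(\partial B)$, solve $(\Delta+\lambda^2)p=0$ in $B\cap\Omega_e$, with $p=0$ on $\partial\Omega_e$ and $\partial_np-\cN_\lambda p=h$ on $\partial B$. Green's formula gives $|\langle h,v\rangle|=|\int_{\partial\Omega_e}v\,\partial_np|$. By \eqref{necas}, $\|\partial_np\|_{L^2(\partial\Omega_e)}\le C\|h\|_{H^{-1/2}}$, and \eqref{dual} follows.

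If $R$ is unbounded along a non-real ray, there are $\zeta_j\to\infty$ on it and unit vectors $g_j$ with $g_j-\zeta_jK(z_j)g_j\to0$. Then $K(\lambda)g_j\to0$, so $g_j\rightharpoonup0$ by injectivity. The operators $\zeta(K(z)-K(\lambda))$ converge in norm to a compact operator as $\zeta\to\infty$. Hence $v_j=\cB_0(\lambda)g_j$ satisfies
\[
\|\zeta_jv_j-g_j\|_{L^2(\Omega)}\to0,\qquad\|v_j\|_{H^1(B)}\to0 .
\]
In particular $\int_\Omega g_j\bar v_j=(1+o(1))/\bar\zeta_j$. This integral equals $b_0^\lambda(v_j,\bar v_j)$, whose imaginary part comes only from $\cN_\lambda$. By \eqref{dual} and \eqref{trace},
\[
\frac c{|\zeta_j|}\le C\|v_j\|^2_{H^{1/2}(\partial B)}\le C\|v_j\|_{L^2(\Omega)}\|v_j\|_{H^1(\Omega)}=o\Big(\frac1{|\zeta_j|}\Big),
\]
which is impossible.

\emph{Step 3.} Apply the Phragm\'en--Lindel\"of principle in sectors of opening less than $\pi/d$ bounded by non-real rays. It shows that $R$ is bounded near infinity, so $R$ has a norm limit $R_\infty$ there. Since $R-I=\zeta KR$, the operator $R_\infty-I$ is compact and $K(\lambda)R_\infty=0$. Injectivity gives $R_\infty=0$, so the identity of $L^2(\Omega)$ is compact. This contradiction completes the proof of Theorem \ref{T4}. \qed

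\section{Slow convergence in the anisotropic case}\label{s6}

We prove Theorem \ref{T3}. The idea is that the array cannot see a change of $\Omega$ inside incomplete cells, while the homogenized problem is very sensitive to such a change near a singular corner.

\emph{Step 1. A very anisotropic tensor.} Fix a small $\delta>0$ with $(1-\delta)^2$ irrational, and an even integer $p$. Let
\[
D=(\tfrac\delta2,1-\tfrac\delta2)\times(\tfrac14,\tfrac34),\qquad\varphi=\sin\frac{p\pi(y_1-\delta/2)}{1-\delta}\,\beta(y_2),\qquad\beta(y_2)=\sin2\pi(y_2-\tfrac14).
\]
The eigenvalue $k^2$ of $\varphi$ is simple, and $\varphi$ is odd in $y_1-\frac12$. So $k\in\Sigma_{D,0}$, and by symmetry $A:=A^{E_k}=\operatorname{diag}(a_1,a_2)$. We claim that for large $p$,
\begin{equation}\label{aniso}
\frac1{10\delta}\le a_1\le\frac1\delta,\qquad\delta\le a_2\le3\delta .
\end{equation}

For the upper bounds, test \eqref{cell} with two piecewise linear functions. The first depends on $y_1$ and varies only in the vertical gaps; it has energy $1/\delta$. The second depends on $y_2$ and varies only for $\frac14<y_2<\frac34$; it has energy $2\delta$. Both belong to $V^{E_k}$. Integrating along vertical lines in the gaps gives $a_2\ge\delta$.

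Now let $w$ be admissible for $\xi=e_1$. By \eqref{constraint}, $\int_{\partial D}w\,\partial_n\varphi=0$. On the vertical sides $\partial_n\varphi=\pm p\pi\beta/(1-\delta)$. On the horizontal sides $\partial_n\varphi$ has mean zero and is bounded uniformly in $p$. Therefore
\[
\Big|\int_{1/4}^{3/4}\beta\,\big(w(1-\tfrac\delta2,y_2)-w(\tfrac\delta2,y_2)\big)\,dy_2\Big|\le\frac{C_\delta}p\|\nabla w\|_{L^2(Y\setminus D)} .
\]
By periodicity, the difference in parentheses equals $1-\int_{1-\delta/2}^{1+\delta/2}\partial_1w\,dy_1$. Hence
\[
\frac1\pi\le\Big(\frac{\sqrt\delta}2+\frac{C_\delta}p\Big)\|\nabla w\|_{L^2(Y\setminus D)},
\]
and \eqref{aniso} follows.

Finally, round the corners of $D$ slightly and symmetrically, to obtain a smooth convex subdomain. As the rounding shrinks, the simple eigenvalue converges, and the eigenfunction converges in $H^1$ and keeps its parities. So the functional \eqref{constraint} converges in $H^1(Y)'$, while \eqref{ext} holds uniformly. The same test functions and inequalities then give \eqref{aniso} for the rounded domain, which we use from now on.

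\emph{Step 2. A singular solution.} Let $\mathcal C=(0,\infty)^2$, $\tau=\sqrt{a_1a_2}$ and $\ell=\log\sqrt{a_1/a_2}$. By \eqref{aniso}, $\tau$ stays in a compact subset of $(0,\infty)$, and $\ell\to\infty$ as $\delta\to0$.

We seek a solution $S$ of $\nabla\cdot A_{\mathcal C}\nabla S=0$ that is homogeneous of complex degree $\kappa$. Let $S^*$ be its stream function, homogeneous of the same degree: $\nabla S^*$ is $A_{\mathcal C}\nabla S$ rotated by $\pi/2$. The transmission conditions say that $S$ and $S^*$ are continuous. Outside $\mathcal C$, the functions $S\pm iS^*$ are multiples of $(x_1\pm ix_2)^\kappa$. Inside, $S\pm iS^*/\tau$ are multiples of $(x_1/\sqrt{a_1}\pm ix_2/\sqrt{a_2})^\kappa$.

Let $\mathsf R(\vartheta)$ be the rotation matrix and $\mathsf D=\operatorname{diag}(1,\tau)$. One turn around the origin multiplies the vector $(S,S^*)$ at $(1,0)$ by $e^{\kappa\ell}\mathsf T(\kappa)$, where
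\[
\mathsf T(\kappa)=\mathsf R(\tfrac{3\pi\kappa}2)\,\mathsf D\,\mathsf R(\tfrac{\pi\kappa}2)\,\mathsf D^{-1}=I+\frac{\pi\kappa}2\begin{pmatrix}0&-(3+\tau^{-1})\\3+\tau&0\end{pmatrix}+O(\kappa^2).
\]
So $\mathsf T(\kappa)$ has an eigenvalue $e^{i\kappa\omega(\kappa)}$, with $\omega$ holomorphic near $0$ and
\[
\omega(0)=\frac\pi2\sqrt{(3+\tau)(3+\tau^{-1})}.
\]
As $\kappa\to0$, the ratio of the components of the eigenvector tends to a nonzero imaginary number. These statements are uniform in $\tau$.

For large $\ell$, the contraction principle solves
\[
\kappa=\frac{2\pi i}{\ell+i\omega(\kappa)},\qquad\text{and then}\qquad\alpha:=\operatorname{Re}\kappa=\frac{2\pi\operatorname{Re}\omega(\kappa)}{|\ell+i\omega(\kappa)|^2}>0 .
\]
For this $\kappa$, the matrix $e^{\kappa\ell}\mathsf T(\kappa)$ has the eigenvalue $1$, which gives a solution $S\in H^1_{\rm loc}(\R^2)$. As $\delta\to0$, we have $\kappa\to0$, and $S^*(0,1)^2/S(0,1)^2$ approaches a compact set of negative numbers. Fix $\delta$ so small that $5\alpha<\min(\sigma,1)$, $|\kappa|<\frac12$ and
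\begin{equation}\label{nz}
(a_2-1)S(0,1)^2+(1-a_1^{-1})S^*(0,1)^2\ne0 .
\end{equation}

\emph{Step 3. An incident wave that excites $S$.} We use Kondrat'ev's expansion in the following form \cite{Ko,NS}. Let $\gamma\in(\alpha,1)$ not be the real part of a singular exponent. In polar coordinates $(|x|,\vartheta)$, let $\mathcal S$ be the span of the solutions of $\nabla\cdot A_{\mathcal C}\nabla S'=0$ of the form $|x|^{\kappa'}\sum_j\phi_j(\vartheta)\log^j|x|$, with $0<\operatorname{Re}\kappa'<\gamma$. This space is finite dimensional. If $u\in H^1(B_R)$ and $\nabla\cdot A_{\mathcal C}\nabla u\in L^2(B_R)$, there is a unique $\mathsf pu\in\mathcal S$ with
\begin{equation}\label{kon}
\|\nabla(u-\mathsf pu)\|_{L^2(B_t)}=O(t^\gamma)\qquad\text{as }t\to0 .
\end{equation}
The linear map $\mathsf p$ is bounded in terms of these two norms of $u$.

Let $\Omega$ be obtained from $(0,1)^2$ by finitely many of the deformations of Step 4. It coincides with $\mathcal C$ in $B_{2R}$ for small $R$. We claim that for some finite sum $\uinc$ of plane waves, the solution $u$ of \eqref{hom} has $\mathsf pu=S$.

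Rescale $B_{2R}$ to the unit disc. The zeroth-order coefficient in \eqref{hom} becomes $O(R^2)$. The local solution with the boundary values of $S'\in\mathcal S$ therefore has singular part $S'+O(R^2)\|S'\|$. So for small $R$, $\mathsf p$ maps the local solutions in $B_{2R}$ onto $\mathcal S$.

Next, suppose that $f\in L^2(B_R)$ annihilates the total fields of all plane waves. By reciprocity, the outgoing solution with source $f$ has zero far field. By Rellich's lemma and unique continuation it vanishes outside $\overline{B_R}$. Green's formula then shows that $f$ annihilates every local solution in $B_{2R}$. Hence sums of total fields approximate each local solution in $L^2(B_R)$. By Caccioppoli's inequality, $\mathsf p$ is continuous on solutions in this norm. Since $\mathcal S$ is finite dimensional, the claim follows.

\emph{Step 4. A small deformation with a large effect.} Fix $\psi\in C_c^\infty(B_{1/2}(e_2);[0,1])$ with $\psi(e_2)>0$. Put
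\[
V=-\psi e_1,\qquad t=\eps^{3\alpha},\qquad\Xi(x)=x+t\eps V(x/\eps),\qquad\Omega'=\Xi(\Omega).
\]
Thus $\Omega'$ is $\Omega$ with a bump added inside $[-t\eps,0]\times[\frac\eps2,\frac{3\eps}2]$. We claim that for small $\eps$,
\begin{equation}\label{sens}
c\eps^{5\alpha}\le\|\cF_0(\Omega')-\cF_0(\Omega)\|_\infty\le C\eps^{3\alpha},
\end{equation}
with constants depending on $\Omega$.

Let $b$ be the form of \eqref{hom} for $\Omega$, and let $b'$ be the form for $\Omega'$ pulled back by $\Xi$. The coefficients of $b'-b$ are $O(t)$ and supported in $B_{2\eps}$. The principal coefficient of $b'-b$ is $t\dot A(x/\eps)+O(t^2)$, where
\[
\dot A=(\nabla\cdot V)A_{\mathcal C}-DV\,A_{\mathcal C}-A_{\mathcal C}\,DV^\top .
\]
A Neumann series gives the upper bound in \eqref{sens}.

Take $\uinc$ and $u$ from Step 3. Let $u'$ be the pulled-back total field for $\Omega'$, so that $\|u'-u\|_{H^1(B)}\le Ct$. Since $b$ is symmetric,
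\[
\langle h,u'-u\rangle=-(b'-b)(u',u)=-t\eps^{2\kappa}\int_{\R^2}\dot A\nabla S\cdot\nabla S+O(t\eps^{\alpha+\gamma}+t^2+t\eps).
\]
Here we used \eqref{kon}, and the embedding $H^1\subset L^4$ for the zeroth-order term.

On each side of the ray $\{0\}\times(0,\infty)$, the integrand is the divergence of
\[
(A_{\mathcal C}\nabla S\cdot\nabla S)V-2(V\cdot\nabla S)A_{\mathcal C}\nabla S.
\]
The flux across that ray is $\partial_2S^*$. The integral therefore equals
\[
\kappa^2\Big((a_2-1)S(0,1)^2+(1-a_1^{-1})S^*(0,1)^2\Big)\int_{1/2}^{3/2}\psi(0,x_2)\,x_2^{2\kappa-2}\,dx_2 .
\]
This is nonzero by \eqref{nz} and $|\kappa|<\frac12$. Thus $|\langle h,u'-u\rangle|\ge c\eps^{5\alpha}$. By Green's formula, $\langle h,u'-u\rangle$ is a fixed finite linear combination of values of $\cF_0(\Omega')-\cF_0(\Omega)$. This proves \eqref{sens}.

\emph{Step 5. Construction of $\Omega$.} Start from $\Omega_1=(0,1)^2$ and a small $\eps_0$. Given $\Omega_j$, use \eqref{sens} and $5\alpha<\sigma$ to choose $\eps_j<\eps_{j-1}/10$ such that the deformation $\Omega_j'$ at scale $\eps_j$ satisfies
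\[
4j\eps_j^\sigma\le\|\cF_0(\Omega_j')-\cF_0(\Omega_j)\|_\infty\le2^{-j}\eps_{j-1}^\sigma .
\]
The bump completes no cell of size $\eps_j$, so $\cF_{\eps_j}(\Omega_j')=\cF_{\eps_j}(\Omega_j)$. Hence one of the two domains, which we call $\Omega_{j+1}$, satisfies
\[
\|\cF_{\eps_j}(\Omega_{j+1})-\cF_0(\Omega_{j+1})\|_\infty\ge2j\eps_j^\sigma .
\]
The bumps are disjoint and have small slopes, so $\Omega=\bigcup_j\Omega_j$ is a Lipschitz domain. The pulled-back forms converge in norm, so $\cF_0(\Omega_j)\to\cF_0(\Omega)$, and
\[
\|\cF_0(\Omega)-\cF_0(\Omega_{j+1})\|_\infty\le\eps_j^\sigma.
\]
The later bumps also complete no cell of size $\eps_j$. Therefore $\cF_{\eps_j}(\Omega)=\cF_{\eps_j}(\Omega_{j+1})$, and
\[
\|\cF_{\eps_j}(\Omega)-\cF_0(\Omega)\|_\infty\ge(2j-1)\eps_j^\sigma .
\]
This proves Theorem \ref{T3}. \qed

\section{Concluding remarks}\label{s7}

Theorem \ref{T1} settles the $L^2$ rate for all Lipschitz domains and all $k\notin\Sigma_D$. Theorems \ref{T2} and \ref{T3} describe how far that rate extends to $k\in\Sigma_D$. Some questions are not answered here.
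\begin{itemize}
\item For $k\in\Sigma_{D,1}$ we have excluded the case of a cavity of $\Omega$ that resonates at the same frequency.
\item In the anisotropic case our exponent is $2s$, with $s$ from \eqref{Ls}. We do not determine the best exponent for a given $\Omega$.
\item The lower bound in Theorem \ref{T1} concerns the $L^2$ error and not the far field.
\item The constants are not uniform as $k$ approaches $\Sigma_D$. Theorem \ref{T4}(2) suggests that near $\Sigma_{D,0}$ the transition between $A^0$ and $A^{E_k}$ takes place in a window of width $\eps^2$.
\end{itemize}

\end{document}
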